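\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Act}{\mathcal{L}}
\DeclareMathOperator{\sgn}{sgn}

\title{Shape turnpike for the heat equation in moving domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the turnpike property when the control is the domain of the equation. The heat equation is posed with Dirichlet conditions on a time-varying set, and the cost combines a function of the temperature with a price for the volume. If the cost is concave in the temperature, for instance linear, we prove that moving the domain saves at most a constant independent of the time horizon, whatever the size and the signs of the data. For generic costs of this kind, state and shape satisfy the measure-turnpike property. The problem is not convex, and the proof rests on an order structure of the optimality system. For convex costs, nonnegative data and no volume price, we prove integral and exponential turnpike properties for arbitrary targets. Finally, we show that for convex costs the turnpike property can fail if the source changes sign or if the volume has a price.
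\end{abstract}

\section{Introduction}

Let us first describe the question informally. A body occupies at time $t$ a region $\omega(t)$ of a fixed container $\Omega$, and its temperature solves
\begin{equation}\label{heat}
\partial_t y-\Delta y=f\ \text{ in }\omega(t),\qquad y=0\ \text{ outside }\omega(t),\qquad y(0)=y_0 .
\end{equation}
We choose the path $t\mapsto\omega(t)$ so as to minimize
\begin{equation}\label{cost}
J_T(\omega)=\int_0^T F\big(y(t),\omega(t)\big)\,dt,\qquad
F(y,\omega)=\int_\Omega j\big(x,y(x)\big)\,dx+\int_\omega\Lambda(x)\,dx .
\end{equation}
Removing time gives a classical problem of shape optimization (see \cite{BB,BDM,BMMTV,BV}):
\begin{equation}\label{static}
\bar J=\inf_\omega F(y_\omega,\omega),\qquad -\Delta y_\omega=f\ \text{ in }\omega,\qquad y_\omega=0\ \text{ outside }\omega .
\end{equation}
The turnpike property is the statement that, for large $T$, good moving domains spend almost all of their time near the solution of \eqref{static}. In particular, no motion should have a long-run average cost below $\bar J$.

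For control problems on a fixed domain this phenomenon is well documented. Exponential estimates go back to \cite{PZ,TZ15}, the measure-turnpike property is derived from strict dissipativity in \cite{TZ18}, and \cite{TZeZ} contains recent global results for a nonlinear equation. Less is known in shape design. Optimal \emph{time-independent} designs converge to static optima for two-phase conductors \cite{AMP}, for planar domains with a bounded number of holes \cite{TZZ}, and for observation sets \cite{MPT}. Time-varying shapes were introduced into turnpike theory by Lance, Tr\'elat and Zuazua \cite{LTZ}, with the shape acting as a source term. In \cite{MRB} it acts as a bounded potential. The case where the domain itself moves was left open in \cite{TZZ} (see also the surveys \cite{GZ,TZ25}). To our knowledge, it was not even known whether $\frac1T\inf J_T$ tends to $\bar J$.

We answer this question for concave and for convex integrands $j$, in every dimension $d\geq2$ and without any smallness or second-order assumption. For concave $j$ the answer is positive (Theorem \ref{thmconcave}). For convex $j$ it is positive when the data are nonnegative and $\Lambda=0$ (Theorems \ref{thmintegral} and \ref{thmexp}), and negative in general otherwise (Theorem \ref{thmfail}).

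Our starting point is the method of \cite{LTZ}: convexify the set of shapes, describe optimal shapes as level sets by the bathtub principle, and use the resulting monotonicity to compare dynamical and static extremals. Here the shape is convexified into an absorption coefficient, and the relevant level sets are those of the product $yp$ of the state and the adjoint state. For convex costs, the linear storage function of \cite{LTZ} can then be used. The underlying convexity for nonnegative data was found in the static case by Chipot and Dal Maso \cite{CDM}, and the computations are close to those of monotone mean field games \cite{Ber,CLLP}.

For concave costs we use the monotonicity in a different way. It makes the optimality system cooperative, regardless of the signs of $y$ and $p$, and we show that the action is supermodular on its solutions. Comparing a minimizer with its translates through their maximum and minimum is an idea of Aubry--Mather theory \cite{Moser}. Related order arguments appear in \cite{Hirsch,Topkis}.

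In practical terms, these results identify criteria for which nothing substantial is gained by building a device with moving parts.

\section{Shape turnpike in moving domains}

We use the following notation:
\begin{itemize}
\item $\Omega\subset\R^d$, $d\geq2$, is a bounded connected open set, and $\lambda_1$ is its first Dirichlet eigenvalue;
\item $w\in H^1_0(\Omega)$ is the solution of $-\Delta w=1$, which is positive and bounded;
\item $(\cdot,\cdot)$ and $\Vert\cdot\Vert$ are the scalar product and the norm of $L^2(\Omega)$;
\item $|E|$ and $\chi_E$ are the measure and the indicator function of a set $E$, and $u_\pm=\max(\pm u,0)$.
\end{itemize}
We assume that $f,y_0,\Lambda\in L^\infty(\Omega)$ and $\Lambda\geq0$. The integrand $j(x,y)$ is measurable in $x$ and $C^1$ in $y$. On each set $\Omega\times[-R,R]$, both $j$ and $j'=\partial_yj$ are bounded and uniformly Lipschitz in $y$. We often omit the variable $x$. Constants denoted by $C$ do not depend on $T$, on the domain, or on the parameter $M$ below.

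\subsection{Setting}

\paragraph{Dynamical problem.}
A \emph{moving domain} is a family of sets $\omega(t)\subset\Omega$ such that $\{(t,x)\mid x\in\omega(t)\}$ is measurable. We solve \eqref{heat} by the usual penalization. For bounded $\mu\geq0$, consider
\begin{equation}\label{pen}
\partial_ty-\Delta y+\mu y=f\ \text{ in }\Omega,\qquad y_{\vert\partial\Omega}=0 .
\end{equation}
Let $y^M$ be the solution with $\mu=M\chi_{\Omega\setminus\omega(t)}$ and $y^M(0)=y_0$. The \emph{state} of the moving domain is $y=\lim_{M\to\infty}y^M$. This limit exists and vanishes a.e.\ outside $\omega(t)$, see Appendix \ref{app}. We minimize $J_T$ over all moving domains.

\paragraph{Static problem.}
For measurable $\omega\subset\Omega$ and $h\in L^2(\Omega)$, let $R_\omega h$ minimize $\frac12\Vert\nabla u\Vert^2-(h,u)$ among the functions $u\in H^1_0(\Omega)$ that vanish a.e.\ outside $\omega$. If $\omega$ is open and Lipschitz, $R_\omega$ is the usual Dirichlet resolvent. We set $y_\omega=R_\omega f$ and take the infimum in \eqref{static} over all measurable sets. Using constant paths and \eqref{energy}, we get
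\begin{equation}\label{upper}
\inf J_T\leq T\bar J+C .
\end{equation}

\subsection{Preliminaries}

\paragraph{Relaxed static states.}
Let $G\subset\R^d$ be bounded and open. Let $\mathcal M_0(G)$ be the set of nonnegative Borel measures on $G$, possibly infinite, that vanish on sets of zero capacity. For $\mu\in\mathcal M_0(G)$, let $R_\mu h$ minimize $\frac12\int|\nabla u|^2+\frac12\int u^2d\mu-\int hu$ over $H^1_0(G)$. We use three known facts (see \cite{DMM} and \cite[Chapter 4]{BB} for the first two, and \cite{CM} for the third). Convergence means strong convergence of operators on $L^2(G)$.
\begin{enumerate}
\item[(F1)] Every sequence in $\mathcal M_0(G)$ has a subsequence such that $R_{\mu_n}\to R_\mu$ for some $\mu\in\mathcal M_0(G)$.
\item[(F2)] For every $\mu\in\mathcal M_0(G)$ there are smooth open sets $\omega_n\subset G$ such that $R_{\omega_n}\to R_\mu$.
\item[(F3)] If $\mu$ is a nonnegative step function carried by finitely many closed cubes in $G$, then $R_{\omega_n}\to R_\mu$ for sets $\omega_n$ obtained by removing from $G$ finitely many balls contained in these cubes.
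\end{enumerate}
Hence $\K=\{R_\mu f\mid\mu\in\mathcal M_0(\Omega)\}$ is compact in $L^2(\Omega)$, and it is the closure of the set of states $y_\omega$. For $y\in\K$ we set
$$
\Phi(y)=F\big(y,\{y\neq0\}\big).
$$

\paragraph{Convexification.}
We fix $M>0$ and replace $M\chi_{\Omega\setminus\omega(t)}$ by an arbitrary control $\mu$ with values in $[0,M]$. The running cost becomes $\int_\Omega\big(j(y)+c(\mu)\big)$, where
\begin{equation}\label{defc}
c(x,m)=\Lambda(x)\Big(1-\frac mM\Big)+\frac{(M-m)^2}{M^3}.
\end{equation}
The last term is at most $1/M$ and serves only to make $c$ strictly convex. In Sections \ref{secintegral} and \ref{secexp}, where $\Lambda=0$, we take $c=0$ instead.

We use three versions of this problem under the constraint \eqref{pen}: the initial value problem, the $T$-periodic problem, and the static problem, whose value we denote by $\bar J^M$. Each has a solution, by weak star compactness of the controls, compactness of the states in $L^2$, and convexity of $c$.

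\paragraph{Necessary optimality conditions.}
Let $(y,\mu)$ be optimal, and let $p$ solve
\begin{equation}\label{adjoint}
-\partial_tp-\Delta p+\mu p=-j'(y),\qquad p_{\vert\partial\Omega}=0,
\end{equation}
with $p(T)=0$, $p$ periodic, or $p$ static, according to the version. The derivative of the cost with respect to $\mu$ is $yp+c'(\mu)$. Therefore, almost everywhere,
\begin{equation}\label{bathtub}
\mu\ \text{ minimizes }\ m\mapsto m\,yp+c(x,m)\ \text{ over }[0,M].
\end{equation}
This is the bathtub condition of our problem: there is no absorption where $yp$ is large.

\subsection{Main results}

\paragraph{The static optimum.}
The infimum in \eqref{static} need not be attained. The following statement, which is standard relaxation theory, identifies the candidate turnpike.

\begin{prop}\label{propstatic}
We have $\bar J=\min_\K\Phi=\lim_{M\to\infty}\bar J^M$. If $\Phi$ has a unique minimizer $\bar y$, and $\bar\omega=\{\bar y\neq0\}$, then every minimizing sequence of \eqref{static} satisfies
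$\Vert y_{\omega_n}-\bar y\Vert+\int_{\omega_n\triangle\bar\omega}\Lambda\to0$.
\end{prop}

\paragraph{Measure-turnpike in the concave case.}
This case contains the linear costs $j=g(x)y$ studied in \cite{BMMTV,BV}. No sign condition is imposed on $f$, $y_0$ or $j'$.

\begin{thm}\label{thmconcave}
Assume that $j$ is concave in $y$.
\begin{enumerate}[(i)]
\item We have $|\inf J_T-T\bar J|\leq C$ for every $T>0$.
\item Assume that $\Phi$ has a unique minimizer $\bar y$. For all $K,\varepsilon>0$ there exists $\Gamma>0$ such that, for every $T>0$ and every moving domain with $J_T(\omega)\leq T\bar J+K$,
$$
\Big|\Big\{t\in(0,T)\ \Big|\ \Vert y(t)-\bar y\Vert+\int_{\omega(t)\triangle\bar\omega}\Lambda>\varepsilon\Big\}\Big|\leq\Gamma .
$$
\end{enumerate}
\end{thm}

By \eqref{upper}, part (ii) applies to all optimal and almost optimal moving domains. When $\Lambda$ is a positive constant, it controls the distance $|\omega(t)\triangle\bar\omega|$ between the shapes.

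\begin{rem}
The uniqueness assumption is generic. Replace $j$ by $j+gy$ with $g\in C(\overline\Omega)$. Then $\bar J$ is a continuous concave function of $g$, and every minimizer of $\Phi$ is a supergradient. By Mazur's theorem, this function is G\^ateaux differentiable on a dense $G_\delta$ subset of $C(\overline\Omega)$. There the minimizer is unique.
\end{rem}

\paragraph{Integral turnpike in the convex case.}
In the next statement only, we also allow an $H^1$ tracking term, as in \cite{TZZ}, on a part $\omega_0$ of the body that cannot be removed. Let $\omega_0\subset\Omega$ be open, possibly empty, with $|\partial\omega_0|=0$, and let $z\in H^1(\omega_0)$. All domains, static or moving, are required to contain $\omega_0$, and the running cost is
$$
F(y)=\int_\Omega j(y)+\Vert y-z\Vert^2_{H^1(\omega_0)} .
$$

\begin{thm}\label{thmintegral}
Assume that $j$ is convex in $y$, that $f\geq0$, $f\not\equiv0$, and that $y_0\geq0$. Then $|\inf J_T-T\bar J|\leq C$. Moreover, there exists $\bar y\in\K$ with $F(\bar y)=\bar J$ such that every moving domain satisfies
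$$
\int_0^T\Vert y(t)-\bar y\Vert^2_{H^1(\omega_0)}\,dt\leq J_T(\omega)-T\bar J+C .
$$
\end{thm}

\paragraph{Exponential turnpike.}
We return to the cost \eqref{cost}. The next result covers $j=|y-z(x)|^2$ for any bounded target $z$.

\begin{thm}\label{thmexp}
Assume that $\Lambda=0$, $f\geq0$, $f\not\equiv0$, $y_0\geq0$, and that $j-\frac\kappa2y^2$ is convex in $y$ for some $\kappa>0$. Then $\Phi$ has a unique minimizer $\bar y$. There exists $\gamma>0$ such that, for every $T>0$, every moving domain and every $\tau\in[0,T/2]$,
$$
\int_\tau^{T-\tau}\Vert y(t)-\bar y\Vert^2\,dt\leq C\big(e^{-\gamma\tau}+J_T(\omega)-\inf J_T\big).
$$
\end{thm}

\paragraph{Failure of the turnpike property.}
The restrictions on $f$, on $\Lambda$ and on the gradient term in the convex case cannot be removed.

\begin{thm}\label{thmfail}
Let $y_0=0$. In every container $\Omega$ there are data such that
$$
\limsup_{T\to\infty}\frac1T\inf J_T<\bar J,
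$$
in each of the following classes:
\begin{enumerate}[(a)]
\item $j=b(x)|y-z(x)|^2$ with $\inf b>0$, $f\geq0$ and $\Lambda\not\equiv0$;
\item $j=b(x)|y-z(x)|^2$ with $\inf b>0$, $\Lambda=0$ and $f$ changing sign;
\item $f\geq0$ and running cost $\Vert y-z\Vert^2_{H^1(\Omega)}$, with no fixed part.
\end{enumerate}
\end{thm}

The positive results are proved in Section \ref{secproofs}, and Theorem \ref{thmfail} in Section \ref{secexamples}.

\section{Proofs}\label{secproofs}

\subsection{Proof of Proposition \ref{propstatic}}

Let $y=R_\mu f\in\K$ be taken quasi-continuous. Choose an open set $G\subset\Omega$ containing $\{y\neq0\}$ with $|G\setminus\{y\neq0\}|<\varepsilon$. Then $y\in H^1_0(G)$, so $y$ is also the state of $\mu$ in $G$. By (F2), $y$ is a limit of states of domains contained in $G$. Letting $\varepsilon\to0$ gives $\bar J\leq\Phi(y)$.

Let $(\omega_n)$ be a minimizing sequence. Along a subsequence, $y_{\omega_n}\to y\in\K$. Since $y_{\omega_n}$ vanishes outside $\omega_n$, we have $|\{y\neq0\}\setminus\omega_n|\to0$. Hence
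$$
\bar J=\Phi(y)+\lim_n\int_{\omega_n\setminus\{y\neq0\}}\Lambda .
$$
Thus $y$ minimizes $\Phi$ and the last limit is zero. This proves $\bar J=\min_\K\Phi$ and the last assertion.

The controls $M\chi_{\Omega\setminus\omega}$ show that $\limsup\bar J^M\leq\bar J$. Conversely, let $(y_M,\mu_M)$ be optimal for $\bar J^M$, and consider any subsequence along which $y_M\to y\in\K$. Since $\int\mu_My_M^2\leq(f,y_M)\leq C$, we have $\mu_M/M\to0$ in measure on $\{y\neq0\}$. Along this subsequence, $\liminf\bar J^M\geq\Phi(y)\geq\bar J$. \qed

\subsection{Proof of Theorem \ref{thmconcave}}

We first prove three lemmas on periodic Hamiltonian systems. Let $\mathbf T=\R/T\mathbf Z$, $Q=\mathbf T\times\Omega$ and
$$
W=H^1(\mathbf T;L^2(\Omega))\cap L^2(\mathbf T;H^1_0(\Omega)),\qquad
a(y,p)=\int_Q\big(p\,\partial_ty+\nabla y\cdot\nabla p\big).
$$
The space $W$ is stable under maxima and minima. We write $\A=\partial_t-\Delta$ and $\A^*=-\partial_t-\Delta$. For $N\geq0$, the operators $\A+N$ and $\A^*+N$ have bounded, order-preserving inverses from $L^2(Q)$ to $W$. Given $K_1,K_2>0$, we work in the set
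$$
\mathcal B=\big\{(y,p)\in W^2\ \big|\ |y|\leq K_1w,\ |p|\leq K_2w\big\}.
$$
A function $H(t,x,y,p)$ on $Q\times\R^2$, measurable in $(t,x)$, is called \emph{admissible} if:
\begin{itemize}
\item $H$ is $C^1$ in $(y,p)$, and $H,H_y,H_p$ are bounded and Lipschitz on bounded sets of $(y,p)$, uniformly in $(t,x)$;
\item $H$ is convex in $y$ for fixed $p$, and convex in $p$ for fixed $y$;
\item $\sgn(y)H_p\leq K_1$ and $\sgn(p)H_y\leq K_2$ whenever $|y|\leq K_1w(x)$ and $|p|\leq K_2w(x)$.
\end{itemize}
An \emph{extremal} of $H$ is a pair $(y,p)\in\mathcal B$ such that
\begin{equation}\label{ham}
\A y=H_p(y,p),\qquad\A^*p=H_y(y,p).
\end{equation}
A pair in $\mathcal B$ is a \emph{subsolution} if both relations hold weakly with $\leq$, and a \emph{supersolution} if both hold with $\geq$. Pairs are ordered componentwise. The \emph{action} is
$$
\Act_H(y,p)=\int_QH(y,p)-a(y,p).
$$

\begin{lem}\label{lemiter}
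Let $H$ be admissible. Above every subsolution, and below every supersolution, there is an extremal whose action is at least as large.
\end{lem}

\begin{proof}
Let $N$ be a Lipschitz constant of $H_y$ and $H_p$ on the range of $\mathcal B$. Given a subsolution $(y,p)$, define $y'$ by
$$
(\A+N)y'=H_p(y,p)+Ny .
$$
Then $(\A+N)(y'-y)\geq0$, so $y'\geq y$. The right-hand side is nondecreasing in $y$, so it is at most $K_1+NK_1w=(\A+N)K_1w$. Thus $y'\leq K_1w$. The pair $(y',p)$ is again a subsolution, because
$$
\A y'=H_p(y,p)-N(y'-y)\leq H_p(y',p),\qquad\A^*p\leq H_y(y,p)\leq H_y(y',p).
$$
By convexity in $y$, and by the second subsolution inequality tested against $y'-y\geq0$,
$$
\Act_H(y',p)-\Act_H(y,p)\geq\int_QH_y(y,p)(y'-y)-a(y'-y,p)\geq0 .
$$
We now update $p$ in the same way, and keep alternating. This gives a nondecreasing sequence in $\mathcal B$ with nondecreasing actions. It converges in $L^2(Q)^2$, hence in $W^2$ by the equations that define it, and the limit is an extremal.

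For a supersolution the iterates are nonincreasing. Both $y'-y$ and $H_y-\A^*p$ are then nonpositive, so the action is again nondecreasing.
\end{proof}

The pair $(-K_1w,-K_2w)$ is a subsolution, so extremals exist. They form a bounded subset of $W^2$, which is compact in $L^2(Q)^2$ and therefore, by \eqref{ham}, in $W^2$. We can thus define
$$
V(H)=\max\big\{\Act_H(y,p)\ \big|\ (y,p)\text{ is an extremal of }H\big\}.
$$
We call a function of $(y,p)$ \emph{nondecreasing} if it is nondecreasing in each of the two variables, and similarly for \emph{nonincreasing}.

\begin{lem}\label{lemlattice}
Let $H_1,H_2,H^\vee,H^\wedge$ be admissible, with $H^\vee+H^\wedge=H_1+H_2$. If $H^\vee-H_1$ and $H^\vee-H_2$ are nondecreasing, then
$$
V(H_1)+V(H_2)\leq V(H^\vee)+V(H^\wedge).
$$
More precisely, if $u_i=(y_i,p_i)$ is an extremal of $H_i$, then $u^\vee=\max(u_1,u_2)$ is a subsolution for $H^\vee$, $u^\wedge=\min(u_1,u_2)$ is a supersolution for $H^\wedge$, and
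\begin{equation}\label{super}
\Act_{H_1}(u_1)+\Act_{H_2}(u_2)\leq\Act_{H^\vee}(u^\vee)+\Act_{H^\wedge}(u^\wedge).
\end{equation}
\end{lem}

\begin{proof}
Set $Y=y_1-y_2$ and $P=p_1-p_2$. Kato's inequality \eqref{kato} gives
$$
\A\max(y_1,y_2)\leq\chi_{\{Y>0\}}\,\partial_pH_1(u_1)+\chi_{\{Y\leq0\}}\,\partial_pH_2(u_2).
$$
At a point where $y_i=\max(y_1,y_2)$, we have $\partial_pH_i(u_i)\leq\partial_pH_i(u^\vee)\leq\partial_pH^\vee(u^\vee)$, by convexity in $p$ and by the monotonicity of $H^\vee-H_i$. The same argument applies to $\max(p_1,p_2)$, using convexity in $y$. So $u^\vee$ is a subsolution for $H^\vee$. The differences $H_i-H^\wedge$ are nondecreasing as well, and likewise $u^\wedge$ is a supersolution for $H^\wedge$.

Consider a point where $Y>0$, or where $Y=0$ and $P\geq0$. Since $H^\vee-H_1=H_2-H^\wedge$ is nondecreasing,
$$
H^\vee(u^\vee)+H^\wedge(u^\wedge)\geq H_1(u^\vee)+H_2(u^\wedge).
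$$
If $P\geq0$, the right-hand side equals $H_1(u_1)+H_2(u_2)$. If $P<0$, it equals $H_1(y_1,p_2)+H_2(y_2,p_1)$, which by convexity in $p$ is at least
$$
H_1(u_1)+H_2(u_2)+(p_2-p_1)\big(\partial_pH_1(u_1)-\partial_pH_2(u_2)\big)=H_1(u_1)+H_2(u_2)+P_-\,\A Y .
$$
The remaining points are treated by exchanging the indices. Integrating and using \eqref{kato} for $Y$ and for $-Y$, we obtain
\begin{align*}
\int_Q\big(H^\vee(u^\vee)+H^\wedge(u^\wedge)-H_1(u_1)-H_2(u_2)\big)
&\geq\int_{\{Y>0\}}P_-\,\A Y-\int_{\{Y<0\}}P_+\,\A Y\\
&\geq a(Y_+,P_-)+a(Y_-,P_+).
\end{align*}
On the other hand, $u^\vee=u_2+(Y_+,P_+)$ and $u^\wedge=u_2-(Y_-,P_-)$, so bilinearity gives
$$
a(u^\vee)+a(u^\wedge)-a(u_1)-a(u_2)=a(Y_+,P_-)+a(Y_-,P_+).
$$
Subtracting proves \eqref{super}. The inequality for $V$ follows from Lemma \ref{lemiter}.
\end{proof}

A \emph{grid set} is a union of intervals taken from a partition of $[0,T)$ into equal intervals.

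\begin{lem}\label{lemaverage}
Let $H$ be admissible and independent of $t$.
\begin{enumerate}[(a)]
\item The value $V(H)$ is attained by an extremal independent of $t$.
\item Let $G$ be independent of $t$ and either nondecreasing or nonincreasing, with $H+G$ admissible. For every grid set $I$,
$$
V(H+\chi_I(t)G)\leq V(H)+\frac{|I|}T\big(V(H+G)-V(H)\big).
$$
\end{enumerate}
\end{lem}

\begin{proof}
(a) Among the extremals with action $V(H)$, choose $u_1=(y_1,p_1)$ maximizing $\int_Q(y_1+p_1)$. Let $u_2$ be a time translate of $u_1$. By \eqref{super}, with all four Hamiltonians equal to $H$, and by Lemma \ref{lemiter}, there are extremals $v^\vee\geq\max(u_1,u_2)$ and $v^\wedge\leq\min(u_1,u_2)$ whose actions add up to at least $2V(H)$. Each of them therefore has action $V(H)$. The choice of $u_1$ forces $v^\vee=u_1$, so $u_2\leq u_1$. Since $u_1$ and $u_2$ have the same integrals, they are equal.

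(b) Set $v(I)=V(H+\chi_IG)$. Lemma \ref{lemlattice} gives
$$
v(I)+v(I')\leq v(I\cup I')+v(I\cap I').
$$
Here $H^\vee$ corresponds to the union if $G$ is nondecreasing, and to the intersection if $G$ is nonincreasing.

Suppose that $I$ consists of $l$ of the $n$ intervals of the partition. Its $n$ translates $I_1,\dots,I_n$ by multiples of $T/n$ cover each point $l$ times, and $v(I_k)=v(I)$. As long as two sets of the family are not nested, replace them by their union and their intersection. This preserves the covering multiplicity and does not decrease $\sum_kv(I_k)$. It strictly increases $\sum_k|I_k|^2$, so the process stops. The final family is nested, hence consists of $l$ copies of $\mathbf T$ and $n-l$ empty sets. Thus $n\,v(I)\leq l\,v(\mathbf T)+(n-l)\,v(\emptyset)$.
\end{proof}

\paragraph{Application to the convexified problem.}
Let $\bar y$ be a minimizer of $\Phi$, let $\bar\omega=\{\bar y\neq0\}$, and let $\eta\in(0,1]$. We compare the data $(j_0,\Lambda_0)=(j,\Lambda)$ with
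$$
j_1=j-\eta(y-\bar y)^2,\qquad\Lambda_1=\Lambda\,\big(1-\eta\chi_{\Omega\setminus\bar\omega}\big).
$$
The integrand $j_1$ is concave, and the new running cost is
$$
F_1=F-\eta e,\qquad e(y,\omega)=\Vert y-\bar y\Vert^2+\int_{\omega\setminus\bar\omega}\Lambda .
$$
For $i=0,1$, let $c_i$, $\bar J_i$ and $\bar J^M_i$ be the corresponding objects. Set
$$
\Psi_i(x,s)=\max_{0\leq m\leq M}\big(-ms-c_i(x,m)\big).
$$
This function is convex in $s$. Its derivative is $-m_i(s)$, where the maximizer $m_i(s)$ is the projection of $M+\frac12M^3(\Lambda_i/M-s)$ onto $[0,M]$. In particular $m_1\leq m_0$, and $\Psi_i(s)=-Ms$ for $s\leq0$. So $D=\Psi_1-\Psi_0$ is nondecreasing and vanishes for $s\leq0$. Define
$$
H=-j(y)+fp+\Psi_0(yp),\qquad G_\pm=\eta\,(y-\bar y)_\pm^2+D(y_\pm p_\pm).
$$
Then $G_+$ is nondecreasing, $G_-$ is nonincreasing, and
$$
H+G_++G_-=-j_1(y)+fp+\Psi_1(yp).
$$

Take $K_1=\Vert f\Vert_\infty+1$ and $K_2$ large enough. The four functions $H$, $H+G_\pm$ and $H+G_++G_-$ are then admissible. Indeed, for fixed $p$, the function $\Psi_0(yp)+D(y_\pm p_\pm)$ equals either $\Psi_0(yp)$ for all $y$ or $\Psi_1(yp)$ for all $y$, according to the sign of $p$. The same holds with $y$ and $p$ exchanged, which gives separate convexity. Moreover, the partial derivatives in $p$ and $y$ have the forms $f-\mu y$ and $h(y)-\mu p$. Here $h$ is bounded and Lipschitz for $|y|\leq K_1w$, and $\mu\in\{m_0(yp),m_1(yp)\}$ is a nonnegative, locally Lipschitz function of $(y,p)$.

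We next estimate the values of the time-independent Hamiltonians. On an extremal, the action equals $\int_Q(H-pH_p)$. For a static extremal of $H$, the function $y$ is the state of $\mu=m_0(yp)$, and the action is $-T\int_\Omega(j(y)+c_0(\mu))$. Conversely, the static optimum gives an extremal by \eqref{adjoint} and \eqref{bathtub}. For a static extremal of $H+G_\pm$, the function $y$ is again the state of a control $\mu$. The integrand of the action is $-j(y)+\eta(y-\bar y)^2_\pm-c_i(\mu)$, with $i$ depending on the point, and this is at most $-j_1(y)-c_1(\mu)$. Lemma \ref{lemaverage}(a) therefore gives
\begin{equation}\label{values}
V(H)=-T\bar J^M_0,\qquad V(H+G_\pm)\leq-T\bar J^M_1 .
\end{equation}

Let $I$ be a grid set and $H_I=H+\chi_I(G_++G_-)$. Apply Lemma \ref{lemlattice} with $H_1=H$, $H_2=H_I$, $H^\vee=H+\chi_IG_+$ and $H^\wedge=H+\chi_IG_-$. Together with Lemma \ref{lemaverage}(b) and \eqref{values}, this yields
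\begin{align}
V(H_I)&\leq V(H+\chi_IG_+)+V(H+\chi_IG_-)-V(H)\nonumber\\
&\leq-T\bar J^M_0+2|I|\big(\bar J^M_0-\bar J^M_1\big).\label{VI}
\end{align}
Now $H_I$ is the Hamiltonian of the periodic convexified problem with data $(j_1,c_1)$ for $t\in I$ and $(j_0,c_0)$ for $t\notin I$. By \eqref{adjoint}, \eqref{bathtub} and \eqref{bounds}, an optimal control of that problem gives an extremal of $H_I$, whose action is minus the optimal cost. Hence every periodic control costs at least $-V(H_I)$.

\paragraph{Conclusion.}
Given a moving domain, use the control $\mu=M\chi_{\Omega\setminus\omega(t)}$, extended periodically. By \eqref{bounds} and \eqref{energy}, replacing its periodic state by $y^M$ changes the cost by at most $C$, uniformly in $\eta$ and $I$. We let $M\to\infty$ in \eqref{VI} and apply Proposition \ref{propstatic} to both sets of data. With $\rho(\eta)=\bar J_0-\bar J_1\geq0$, we get
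\begin{equation}\label{key}
\eta\int_Ie\big(y(t),\omega(t)\big)\,dt\leq J_T(\omega)-T\bar J+C+2|I|\rho(\eta).
\end{equation}
Since $e$ is bounded, this extends from grid sets to all measurable $I\subset(0,T)$. The choice $I=\emptyset$ and \eqref{upper} prove (i).

Assume now that $\bar y$ is the only minimizer. Choose static domains $\omega_\eta$ that are $\eta^2$-optimal for $F_1$. Since $e$ is bounded, they form a minimizing family for $F$ as $\eta\to0$. By Proposition \ref{propstatic},
$$
\rho(\eta)\leq\eta\,e(y_{\omega_\eta},\omega_\eta)+\eta^2=o(\eta).
$$
Given $\delta>0$, fix $\eta$ with $4\rho(\eta)\leq\eta\delta$, and take $I=\{t\mid e(y(t),\omega(t))>\delta\}$ in \eqref{key}. We obtain
$$
|I|\leq\frac{2(K+C)}{\eta\delta}.
$$
For a.e.\ $t\notin I$ we also have $\int_{\bar\omega\setminus\omega(t)}\bar y^2\leq\delta$, because $y(t)$ vanishes outside $\omega(t)$. Since $\bar y\neq0$ on $\bar\omega$, the measure $|\bar\omega\setminus\omega(t)|$ tends to $0$ with $\delta$, uniformly in $t\notin I$. Choosing $\delta$ small in terms of $\varepsilon$ proves (ii). \qed

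\subsection{Proof of Theorem \ref{thmintegral}}\label{secintegral}

In this proof, controls take values in $[0,M]$ and vanish on $\omega_0$. Let $(\bar y_M,\bar\mu)$ minimize $F$ among static pairs, and let $\bar p\in H^1_0(\Omega)$ solve $(-\Delta+\bar\mu)\bar p=-F'(\bar y_M)$. Both $\bar y_M$ and $\bar p$ are bounded in $H^1_0(\Omega)$, uniformly in $M$. By the strong maximum principle $\bar y_M>0$, so the optimality condition \eqref{bathtub} becomes
\begin{equation}\label{signstatic}
(\mu-\bar\mu)\,\bar p\geq0\quad\text{a.e., for every control }\mu .
\end{equation}
As in \cite{LTZ}, we take $S(y)=(y,\bar p)$ as storage function. Every nonnegative solution of \eqref{pen} satisfies
\begin{equation}\label{dissip}
\frac d{dt}S(y)=\langle F'(\bar y_M),y-\bar y_M\rangle-\int_\Omega(\mu-\bar\mu)\,y\,\bar p\leq\langle F'(\bar y_M),y-\bar y_M\rangle .
\end{equation}
This is a strict dissipation inequality, because
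\begin{equation}\label{convex}
\langle F'(u),y-u\rangle\leq F(y)-F(u)-\Vert y-u\Vert^2_{H^1(\omega_0)} .
\end{equation}

For $M'<M$, apply \eqref{dissip} and \eqref{convex} to the static solution $\bar y_{M'}$. This gives
$$
\Vert\bar y_{M'}-\bar y_M\Vert^2_{H^1(\omega_0)}\leq F(\bar y_{M'})-F(\bar y_M).
$$
So $\bar y_M$ converges in $H^1(\omega_0)$. Along a subsequence it also converges to some $\bar y\in\K$, strongly in $L^2(\Omega)$ and weakly in $H^1_0(\Omega)$. Then $F(\bar y_M)\to F(\bar y)$, and $F'(\bar y_M)\to F'(\bar y)$ in $H^{-1}(\Omega)$.

We claim that $F(\bar y)=\bar J$. For $\omega\supset\omega_0$, the states of the controls $M\chi_{\Omega\setminus\omega}$ converge to $y_\omega$ in $H^1_0(\Omega)$. Hence $F(\bar y)\leq\bar J$.

Conversely, since $|\partial\omega_0|=0$, the control $\bar\mu$ is an $L^2$ limit of step controls $\mu$ carried by closed cubes in $\Omega\setminus\overline{\omega_0}$. Their states converge in $H^1_0(\Omega)$. For such a $\mu$, take the domains $\omega_n\supset\omega_0$ given by (F3). The difference $y_{\omega_n}-R_\mu f$ is harmonic outside the cubes and tends to $0$ in $L^2(\Omega)$. By Caccioppoli's inequality, it tends to $0$ in $H^1(\omega_0)$. Thus $\bar J\leq F(\bar y_M)$, and the claim follows.

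Finally, apply \eqref{dissip} to the penalized states $y^M$ of a moving domain and integrate in time. Since $S(y^M)$ is bounded and $y^M\rightharpoonup y$ in $L^2(0,T;H^1_0(\Omega))$, we get
$$
\int_0^T\langle F'(\bar y),y(t)-\bar y\rangle\,dt\geq-C .
$$
By \eqref{convex}, this is the asserted inequality. It implies $\inf J_T\geq T\bar J-C$. The bound \eqref{upper} holds for the present cost as well, by \eqref{energy}. \qed

\subsection{Proof of Theorem \ref{thmexp}}\label{secexp}

We keep the notation of Section \ref{secintegral}, with $\omega_0=\emptyset$. Applied to static solutions, \eqref{dissip} gives in the limit $(j'(\bar y),y-\bar y)\geq0$ for all $y\in\K$. By uniform convexity, $\bar y$ is the only minimizer of $\Phi$, and $\bar y_M\to\bar y$ in $L^2(\Omega)$.

\paragraph{An estimate uniform in $M$.}
Let $(y_T,\mu_T)$ be optimal for the convexified initial value problem, with adjoint state $p_T$ and value $J^M_T$. Since $y_T>0$ for $t>0$, condition \eqref{bathtub} gives
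\begin{equation}\label{signdyn}
(\mu-\mu_T)\,p_T\geq0\quad\text{a.e., for every control }\mu .
\end{equation}
Set $Y=y_T-\bar y_M$ and $P=p_T-\bar p$. By \eqref{pen}, \eqref{adjoint}, \eqref{signstatic} and \eqref{signdyn},
$$
\frac d{dt}(Y,P)=\big(j'(y_T)-j'(\bar y_M),Y\big)+\int_\Omega(\mu_T-\bar\mu)\big(y_T\,\bar p-\bar y_M\,p_T\big)\geq\kappa\Vert Y\Vert^2 .
$$
The two sign conditions also give $\mu_Tp_T=M\min(p_T,0)$ and $\bar\mu\bar p=M\min(\bar p,0)$. Hence $(\mu_Tp_T-\bar\mu\bar p)P\geq0$. Multiplying the equation of $P$ by $P$, we obtain
$$
\frac d{dt}\Vert P\Vert^2\geq\lambda_1\Vert P\Vert^2-C\Vert Y\Vert^2 .
$$
For small $\theta>0$, the function $\Theta=(Y,P)+\theta\Vert P\Vert^2$ therefore satisfies
$$
\Theta'\geq\gamma_0\big(\Vert Y\Vert^2+\Vert P\Vert^2\big)\geq\gamma|\Theta|,
$$
with $\gamma_0,\gamma>0$ independent of $M$ and $T$. Thus $e^{\gamma t}\Theta$ and $e^{-\gamma t}\Theta$ are both nondecreasing. Since $|\Theta|\leq C$ by \eqref{bounds}, we get $-Ce^{-\gamma t}\leq\Theta(t)\leq Ce^{-\gamma(T-t)}$, and so
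\begin{equation}\label{expM}
\gamma_0\int_\tau^{T-\tau}\Vert y_T-\bar y_M\Vert^2\,dt\leq\Theta(T-\tau)-\Theta(\tau)\leq2Ce^{-\gamma\tau}.
\end{equation}

\paragraph{Return to domains.}
The control $\mu_T$ is an $L^2$ limit of controls that are piecewise constant in time, and their states converge to $y_T$. By (F2), applied on each time interval, and by \eqref{semigroup}, the state of such a control is in turn a limit of states of moving domains. Hence $\inf J_T\leq J^M_T$.

Let $\omega(\cdot)$ be any moving domain and $\mu=M\chi_{\Omega\setminus\omega(t)}$. By \eqref{adjoint} and \eqref{signdyn},
$$
\int_0^T\big(j'(y_T),y^M-y_T\big)\,dt=\int_0^T\!\!\int_\Omega(\mu-\mu_T)\,y^Mp_T\geq0 .
$$
Uniform convexity then gives
$$
\frac\kappa2\int_0^T\Vert y^M-y_T\Vert^2\,dt\leq\int_0^T\!\!\int_\Omega j(y^M)-\inf J_T .
$$
We combine this with \eqref{expM} and let $M\to\infty$. \qed

\section{Examples: moving domains that beat every static one}\label{secexamples}

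We prove Theorem \ref{thmfail}. In cases (a) and (b), a small source is surrounded by a shell through which it is expensive to carry heat. A static domain pays this price all the time, whereas a moving one can open the shell in short bursts.

\paragraph{The data.}
Write $B_\rho$ for the ball of radius $\rho$ centered at $0$, and assume that $B_{3R}\subset\Omega$. Let $B$ be the ball of radius $R/2$ centered at $Re_1$. Let $r>0$ be small, and let $A=B_{4r}\setminus B_r$. In this section the constants $C,c,c_*>0$ do not depend on $r$.

On $\R^d$, set $h(s,\cdot)=\int_0^se^{s'\Delta}\chi_{B_1}\,ds'$, and choose $k>0$ such that $kh(1,\cdot)\geq2$ on $B_6$. With $\sigma=0$ in case (a) and $\sigma=1$ in case (b), we take
$$
f=r^{-2}\big(k\chi_{B_r}-\sigma\chi_A\big),\qquad
\Lambda=(1-\sigma)\,r^{-d-1}\chi_A,\qquad
j=\chi_B\Big(1-\frac y\varepsilon\Big)^2+\sigma r^{-d-1}\chi_A\,y^2 .
$$
The number $\varepsilon$ is chosen below. All states, static or not, lie below $R_\Omega f_+$, which is at most $C\log(1/r)$.

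\paragraph{A periodic moving domain.}
Let
$$
v(t,x)=\big(kh(t/r^2,x/r)-t/r^2\big)_+\ \text{ for }0\leq t\leq r^2,\qquad v=0\ \text{ for }r^2<t<1,
$$
and extend $v$ with period $1$. It is supported in $B_{Cr}$. Define
$$
\omega(t)=(\Omega\setminus B_{4r})\cup\{v(t)>0\}.
$$
By Kato's inequality, and since $v$ only jumps downwards, $\partial_tv-\Delta v\leq f\chi_{\omega(t)}$. Hence $v-\Vert f\Vert_\infty/M$ is a subsolution of the penalized equation, and the state satisfies $y\geq v\geq0$. In particular $y(1)\geq y(0)$, and so $y(t+1)\geq y(t)$ for all $t$.

Set $\varepsilon=\sup_{t\geq1}\sup_By(t)$. The function $y$ is nonnegative and caloric in a fixed neighborhood of $\overline B$. Harnack's inequality and the monotonicity just noted give $c_*\varepsilon\leq y\leq\varepsilon$ on $B$ for all large $t$. The shell $A$ meets $\omega(t)$ during a fraction at most $r^2$ of the time. Therefore
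\begin{equation}\label{dyncost}
\limsup_{T\to\infty}\frac1TJ_T(\omega)\leq(1-c_*)^2|B|+Cr\log^2(1/r).
\end{equation}

We also need a lower bound for $\varepsilon$. Let $G$ be the ball of radius $R$ centered at $x_G=(R+4r)e_1\in B$. The function $y$ is nonnegative and caloric in $G$, and $y(r^2)\geq1$ on $G\cap B_{6r}$. For times in $[\frac12,1]$, the Dirichlet heat kernel of $G$ between $x_G$ and $x$ is at least $c\,\mathrm{dist}(x,\partial G)$. Hence
\begin{equation}\label{epslow}
\varepsilon\geq y(1,x_G)\geq c\,r^{d+1}.
\end{equation}

\paragraph{Static domains.}
Let $\omega$ be a static domain of cost at most $|B|$, and let $u=(y_\omega)_+$. Testing the equation of $y_\omega$ as in the proof of \eqref{kato} gives $-\Delta u\leq f\chi_{\{u>0\}}$ in $\Omega$. In particular, $u$ is subharmonic outside $\overline{B_r}$.

In case (a), the bound on the cost gives $|\omega\cap A|\leq Cr^{d+1}$. Let $N(s)$ be the supremum of $u$ outside $B_{sr}$, and let $\ell=1/(d+2)$. The function $u$ vanishes outside $\omega$. The mean value inequality on balls of radius $\ell r$ and the maximum principle thus give
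$$
N(s+\ell)\leq Cr\,N(s)\qquad\text{for }1\leq s\leq2-\ell .
$$
Hence $N(2)\leq Cr^{d+2}\log(1/r)$, which is $o(\varepsilon)$ by \eqref{epslow}.

In case (b), the bound on the cost gives $\int_Au^2\leq Cr^{d+1}$. So $u\leq C\sqrt r$ on the shell $A'=\{\frac32r\leq|x|\leq\frac72r\}$. Let
$$
\psi(x)=c\Big(\Big|\frac{|x|}r-\frac52\Big|-\frac12\Big)_+^2,
$$
with $c$ so small that $\Delta\psi\leq r^{-2}$ in $A'$. For small $r$ we have $u\leq\psi$ on $\partial A'$, while $\Delta u\geq r^{-2}\chi_{\{u>0\}}$ in $A'$. Testing against $(u-\psi)_+$ gives $u\leq\psi$ in $A'$. Thus $u=0$ for $2r\leq|x|\leq3r$, and by the maximum principle $u=0$ outside $B_{2r}$.

In both cases $y_\omega\leq o(\varepsilon)$ on $B$, so $\bar J\geq(1-o(1))|B|$ as $r\to0$. For small $r$ this exceeds the right-hand side of \eqref{dyncost}. Fix such an $r$. Since all states are uniformly bounded, the strict inequality persists when a small positive multiple of $y^2$ is added to $j$. Up to a function of $x$ alone, $j$ then has the form $b|y-z|^2$ with $\inf b>0$.

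\paragraph{Case (c).}
Let $\phi>0$ be the first Dirichlet eigenfunction of $\Omega$, with $\Vert\phi\Vert=1$. Take $f=\phi$ and $z=\varepsilon\phi$, where $2\varepsilon(1+\lambda_1)=1$. Every static state satisfies $\Vert\nabla y_\omega\Vert^2=(\phi,y_\omega)$, and therefore
$$
\Vert y_\omega-z\Vert^2_{H^1(\Omega)}=\Vert y_\omega\Vert^2+(1+\lambda_1)\varepsilon^2 .
$$
Now let $\omega(t)$ alternate between $\Omega$ and $\emptyset$ on intervals of length $\varepsilon$. The state is $\alpha(t)\phi$, with $0<\alpha<\varepsilon$ when $\omega(t)=\Omega$ and $\alpha=0$ otherwise. The running cost is $(1+\lambda_1)(\varepsilon-\alpha)^2$, and its average is less than $(1+\lambda_1)\varepsilon^2=\bar J$. \qed

\section{Further comments}

Theorems \ref{thmconcave} and \ref{thmintegral} do not require the moving domain to be optimal. They apply to any path with $J_T(\omega)\leq T\bar J+K$. They therefore remain valid under restrictions on the motion, such as a bound on the speed of the boundary, provided that the constant paths of some static minimizing sequence are allowed. We have not treated restrictions that change the static problem itself, such as the bound on the number of holes in \cite{TZZ}.

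Some volume constraints are also covered. Suppose that in Theorem \ref{thmconcave}(ii) the price $\Lambda$ is a positive constant and that $\bar\omega$ attains the infimum in \eqref{static}. Consider a path with $|\omega(t)|\leq|\bar\omega|$ for which $\int_0^T\!\int_\Omega j(y)$ is no larger than for the constant path $\bar\omega$. Then $J_T(\omega)\leq T\bar J+C$, so this path has the measure-turnpike property.

Three questions remain open. In the concave case, we obtain neither an exponential rate nor convergence in the Hausdorff distance, which is proved in \cite{LTZ} for source terms and a terminal cost. When the static optimum is not unique, Theorem \ref{thmconcave} only gives the estimate on the values. Finally, the price $\Lambda$ in example (a) depends on $x$, and we do not know whether the turnpike property can fail for a convex cost with a nonnegative source and a constant price.

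\appendix
\section{Energy and comparison inequalities}\label{app}

\paragraph{Bounds.}
Let $\mu\geq0$ be bounded. By the maximum principle, the solutions of \eqref{pen} satisfy
\begin{equation}\label{bounds}
|y(t)|\leq\Vert y(0)\Vert_\infty+\Vert f\Vert_\infty w,
\end{equation}
and the first term can be dropped for periodic or static solutions. The analogous bounds hold for \eqref{adjoint}. If $Y$ is the difference of two solutions with the same $\mu$, then multiplying by $Y$ and using Poincar\'e's inequality gives
\begin{equation}\label{energy}
e^{\lambda_1t}\Vert Y(t)\Vert^2+\int_0^te^{\lambda_1s}\Vert\nabla Y(s)\Vert^2\,ds\leq\Vert Y(0)\Vert^2 .
\end{equation}
Neither estimate depends on $\mu$, so both pass to the limit $M\to\infty$.

\paragraph{The state of a moving domain.}
If $f\geq0$ and $y_0\geq0$, then $y^M$ is nonnegative and nonincreasing in $M$. By linearity, $y^M$ converges boundedly for arbitrary data. Multiplying \eqref{pen} by $y^M$ gives
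$$
\int_0^T\Vert\nabla y^M\Vert^2\,dt+M\int_0^T\!\!\int_{\Omega\setminus\omega(t)}|y^M|^2\leq C(1+T).
$$
So the convergence is also weak in $L^2(0,T;H^1_0(\Omega))$, and the limit vanishes a.e.\ outside $\omega(t)$. In the static case the minimal energies converge, and $R_{M\chi_{\Omega\setminus\omega}}h\to R_\omega h$ strongly in $H^1_0(\Omega)$.

On a time interval starting at $t_0$ where the control is constant, with resolvent $R$, the state is
\begin{equation}\label{semigroup}
y(t)=Rf+\varphi_{t-t_0}(R)\big(y(t_0)-Rf\big),\qquad\varphi_s(\xi)=e^{-s/\xi},\quad\varphi_s(0)=0 .
\end{equation}
The resolvents are self-adjoint with $0\leq R\leq\lambda_1^{-1}$, and $\varphi_s$ is continuous for $s>0$. Hence \eqref{semigroup} is stable under strong convergence of $R$. In particular it holds, with $R=R_\omega$, for piecewise constant moving domains.

\paragraph{Kato's inequality.}
Let $Y\in W$ with $\A Y\in L^2(Q)$, and let $\varphi\in W$ be bounded and nonnegative. Test the equation of $Y$ against $\min(Y_+/\delta,1)\,\varphi$, drop the nonnegative term containing $|\nabla Y|^2$, and let $\delta\to0$. This gives
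\begin{equation}\label{kato}
a(Y_+,\varphi)\leq\int_{\{Y>0\}}\varphi\,\A Y .
\end{equation}
The same argument applies to $\A^*$.

\begin{thebibliography}{99}\small

\bibitem{AMP} G.~Allaire, A.~M\"unch and F.~Periago. Long time behavior of a two-phase optimal design for the heat equation. \emph{SIAM J. Control Optim.} 48, 2010.

\bibitem{Ber} C.~Bertucci. Optimal stopping in mean field games, an obstacle problem approach. \emph{J. Math. Pures Appl.} 120, 2018.

\bibitem{BB} D.~Bucur and G.~Buttazzo. \emph{Variational Methods in Shape Optimization Problems}. Birkh\"auser, 2005.

\bibitem{BDM} G.~Buttazzo and G.~Dal Maso. Shape optimization for Dirichlet problems: relaxed formulation and optimality conditions. \emph{Appl. Math. Optim.} 23, 1991.

\bibitem{BMMTV} G.~Buttazzo, F.~P.~Maiale, D.~Mazzoleni, G.~Tortone and B.~Velichkov. Regularity of the optimal sets for a class of integral shape functionals. \emph{Arch. Ration. Mech. Anal.} 248, 2024.

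\bibitem{BV} G.~Buttazzo and B.~Velichkov. A shape optimal control problem with changing sign data. \emph{SIAM J. Math. Anal.} 50, 2018.

\bibitem{CLLP} P.~Cardaliaguet, J.-M.~Lasry, P.-L.~Lions and A.~Porretta. Long time average of mean field games. \emph{Netw. Heterog. Media} 7, 2012.

\bibitem{CDM} M.~Chipot and G.~Dal Maso. Relaxed shape optimization: the case of nonnegative data for the Dirichlet problem. \emph{Adv. Math. Sci. Appl.} 1, 1992.

\bibitem{CM} D.~Cioranescu and F.~Murat. A strange term coming from nowhere. In \emph{Topics in the Mathematical Modelling of Composite Materials}. Birkh\"auser, 1997.

\bibitem{DMM} G.~Dal Maso and U.~Mosco. Wiener's criterion and $\Gamma$-convergence. \emph{Appl. Math. Optim.} 15, 1987.

\bibitem{GZ} B.~Geshkovski and E.~Zuazua. Turnpike in optimal control of PDEs, ResNets, and beyond. \emph{Acta Numer.} 31, 2022.

\bibitem{Hirsch} M.~W.~Hirsch. Stability and convergence in strongly monotone dynamical systems. \emph{J. Reine Angew. Math.} 383, 1988.

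\bibitem{LTZ} G.~Lance, E.~Tr\'elat and E.~Zuazua. Shape turnpike for linear parabolic PDE models. \emph{Systems Control Lett.} 142, 2020. arXiv:1912.02621.

\bibitem{MRB} I.~Mazari and D.~Ruiz-Balet. Quantitative stability for eigenvalues of Schr\"odinger operator, quantitative bathtub principle, and application to the turnpike property for a bilinear optimal control problem. \emph{SIAM J. Math. Anal.} 54, 2022.

\bibitem{MPT} I.~Mazari-Fouquer, Y.~Privat and E.~Tr\'elat. Large-time optimal observation domain for linear parabolic systems. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 43, 2026.

\bibitem{Moser} J.~Moser. Minimal solutions of variational problems on a torus. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 3, 1986.

\bibitem{PZ} A.~Porretta and E.~Zuazua. Long time versus steady state optimal control. \emph{SIAM J. Control Optim.} 51, 2013.

\bibitem{Topkis} D.~M.~Topkis. Minimizing a submodular function on a lattice. \emph{Oper. Res.} 26, 1978.

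\bibitem{TZeZ} E.~Tr\'elat, X.~Zeng and C.~Zhang. Global exponential turnpike properties for optimal control of the viscous Burgers equation. arXiv:2607.28042, 2026.

\bibitem{TZ18} E.~Tr\'elat and C.~Zhang. Integral and measure-turnpike properties for infinite-dimensional optimal control systems. \emph{Math. Control Signals Systems} 30, 2018.

\bibitem{TZZ} E.~Tr\'elat, C.~Zhang and E.~Zuazua. Optimal shape design for 2D heat equations in large time. \emph{Pure Appl. Funct. Anal.} 3, 2018.

\bibitem{TZ15} E.~Tr\'elat and E.~Zuazua. The turnpike property in finite-dimensional nonlinear optimal control. \emph{J. Differential Equations} 258, 2015.

\bibitem{TZ25} E.~Tr\'elat and E.~Zuazua. Turnpike in optimal control and beyond: a survey. Preprint, 2025.

\end{thebibliography}

\end{document}
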